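\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Fronts of higher order $\phi^4$ models]{Fronts of higher order $\phi^4$ models: kink repulsion, non-planar solutions, and the threshold for Gibbons' conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

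\begin{abstract}
Gibbons' conjecture asserts that a bounded solution of the stationary $\phi^4$ equation which tends to $\pm1$ uniformly in one direction depends on one variable only. We find where this property ends for two higher order models, in every dimension $N\ge2$. For the operator $(-\Delta)^{\al/2}$, it is known to hold when $\al\le2$, and we show that it fails for every $\al\in(2,4]$. For the operator $\Delta^2-\be\Delta$, $\be\ge0$, we show that it holds if and only if $\be\ge\sqrt8$, which answers questions of Bonheure and Hamel. The fractional counterexamples come from a min-max construction, in which compactness is a consequence of the sign of the algebraic tails.
\end{abstract}

\maketitle

\section{Introduction}

Bistable media are often modeled with operators of order higher than two. The extended Fisher--Kolmogorov equation was proposed in this spirit in \cite{DvS}, and it has become a basic example in pattern formation \cite{PT}. Quartic dispersion has been realized in nonlinear optics \cite{BR}, and Riesz derivatives provide a continuous passage between the harmonic and the biharmonic models \cite{Dec}. The elementary coherent structure in such a medium is the kink, which in several dimensions represents a flat wall between the two phases.

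For the classical $\phi^4$, or Allen--Cahn, equation, a stationary wall that is confined to a slab has to be flat. This statement is known as Gibbons' conjecture. Its proofs rely on the maximum principle, which higher order operators generally lack. Our purpose is to decide whether the statement itself survives.

We start from a one-dimensional result of Stefanov and Kevrekidis \cite{SK}. They constructed fractional kinks through a penalized variational problem and read off their tails from the Green's function. The leading coefficient of the tail changes sign when the order passes through two. We interpret this sign as a repulsion between distant structures, and we use the repulsion to produce walls that are not flat.

\section{Mathematical Setup and Main Results}

Let $D=\sqrt{-\Delta}$. We study the fractional model
\begin{equation}\label{frac}
D^\al u+u(u^2-1)=0,\qquad (x,y)\in\R\times\R^{N-1},
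\end{equation}
and the fourth order model
\begin{equation}\label{efk}
\Delta^2u-\be\Delta u+u(u^2-1)=0,\qquad (x,y)\in\R\times\R^{N-1},
\end{equation}
where $\be\ge0$. The two coincide for $\al=4$, $\be=0$. By a {\it front} we mean a bounded solution with
\begin{equation}\label{lim}
\lim_{x\to\pm\infty}u(x,y)=\pm1\quad\text{uniformly in }y.
\end{equation}
A front is {\it planar}, or a {\it kink}, if it does not depend on $y$. Gibbons' conjecture says that every front is planar.

Let us recall what is known. For $\al=2$, the conjecture was proved in \cite{BBG,BHM,Far}, and for $0<\al<2$ in \cite{FV}. For $2<\al<4$, an odd kink was constructed in \cite{SK}, with the asymptotics
\begin{equation}\label{tail}
\phi(x)=1+\frac\ka\al x^{-\al}+O(x^{-4})\quad(x\to+\infty),\qquad
\ka:=-\frac{\Gamma(1+\al)}{\pi}\sin\frac{\pi\al}2>0.
\end{equation}
Kink--antikink forces and bound states in this range were computed numerically in \cite{Dec}. We are not aware of any result on the conjecture for these orders.

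For \eqref{efk} with $0\le\be<\sqrt8$, there are infinitely many kinks \cite{KV,PT}. Smyrnelis \cite{Smy} constructed two-dimensional solutions of related systems, under a separation hypothesis on the minimal heteroclinics which can be verified for suitable vector potentials. The result closest to ours is the following.

\begin{theorem}[Bonheure--Hamel, {\cite[Theorem 1.4 and Corollary 3.8]{BH}}]\label{BH}
Let $\be\ge\sqrt8$ and let $u$ solve \eqref{efk}, with $\|u\|_{L^\infty}<\sqrt5$. Then $|u|\le1$. If $u$ also satisfies \eqref{lim}, then it is planar and increasing in $x$.
\end{theorem}

Bonheure and Hamel ask whether non-planar fronts exist for $0\le\be<\sqrt8$, even with pointwise limits in \eqref{lim}; see \cite[Open question 1.3]{BH}. They also leave open whether the bound $\sqrt5$ can be removed \cite[Open question 3.9]{BH}.

\subsection{Main results}
We construct non-planar fronts for \eqref{frac} in Theorem \ref{T1} and for \eqref{efk} in Theorem \ref{T2}. Theorem \ref{T3} removes the bound $\sqrt5$. Together with the known results for $\al\le2$, these give the following thresholds.

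\begin{corollary}
Let $N\ge2$. For $0<\al\le4$, all fronts of \eqref{frac} are planar if and only if $\al\le2$. For $\be\ge0$, all fronts of \eqref{efk} are planar if and only if $\be\ge\sqrt8$.
\end{corollary}

A solution on $\R^2$ is also a solution on $\R^N$, so counterexamples are needed only for $N=2$.

\subsection{Non-planar fronts: fractional case}
Put $W(t)=\frac14(1-t^2)^2$. If $u$ is $L$-periodic in $y$, its energy per unit length is
$$
E(u)=\frac1L\int_0^L\int_\R\Big(\frac12|D^{\al/2}u|^2+W(u)\Big)\,dx\,dy.
$$
Let $E_*$ be the infimum of $E$ over functions of $x$ with limits $\pm1$ at $\pm\infty$, and let $E_o$ be the infimum over the odd ones. Then $E_\infty:=E_o+2E_*$ is the least energy of an odd arrangement of three infinitely distant transitions.

\begin{theorem}\label{T1}
Let $\al\in(2,4)$ and $N=2$. There is $E_1>E_\infty$ such that, for all but countably many $e\in(E_\infty,E_1)$, the equation \eqref{frac} has a smooth {\bf non-planar} front $u$ which is odd in $x$, periodic in $y$, and has $E(u)=e$.
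\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item These fronts have level sets that are not unions of hyperplanes. Indeed, take a point where $u\ne\pm1$ and $u_y\ne0$. By \eqref{lim}, the level set through it lies in a slab. The only hyperplane through the point that fits in the slab is $\{x=\mathrm{const}\}$, and $u$ is not constant there.
\item From \cite{SK} we take the sign of $\ka$, the dyadic iteration for the tails, and the plan of passing through a penalized problem. The main new step is Proposition \ref{compact}, in which the sign of $\ka$ prevents critical points of the penalized problem from splitting.
\item We use no uniqueness or non-degeneracy property of kinks.
\end{itemize}

\subsection{Non-planar fronts: fourth order case}

\begin{theorem}\label{T2}
Let $0\le\be<\sqrt8$ and $N=2$. Then \eqref{efk} has infinitely many smooth {\bf non-planar} fronts, which are odd in $x$ and periodic in $y$.
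\end{theorem}

\noindent{\bf Remark:} Here the tails oscillate, so that attraction and repulsion alternate. This leads to an unstable kink with three transitions, from which the non-planar fronts bifurcate.

\subsection{Rigidity for $\be\ge\sqrt8$}

\begin{theorem}\label{T3}
Let $\be\ge\sqrt8$ and $N\ge1$. Every bounded solution of \eqref{efk} satisfies $|u|\le1$, and every front is planar and increasing in $x$.
\end{theorem}

\section{Preliminaries}\label{prel}

In Sections \ref{prel} and \ref{var}, we fix $\al\in(2,4)$ and write $s=\al/2\in(1,2)$.

\subsection{Function spaces and cutoffs}
For $L\ge1$, we work on the cylinder $\cC=\R\times(\R/L\Z)$, with points $z=(x,y)$ and measure $dx\,dy/L$. The average of $f$ in $y$ is $\bar f(x)$, and ``odd'' means odd in $x$. Unless we say otherwise, constants may depend on $\al$, $L$ and on the bounds denoted by $M$.

Fix a smooth non-increasing function $a$, with $a=1$ on $(-\infty,0]$ and $a=0$ on $[1,\infty)$. Let $\eta_r(x)=a(|x|/r-1)$, which equals $1$ for $|x|\le r$ and $0$ for $|x|\ge2r$. Fix also a smooth odd function $\tau(x)$, equal to $\sgn x$ for $|x|\ge1$. Set
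$$
\cX^\sigma=H^\sigma(\cC)+\operatorname{span}\{1,\tau\},\qquad
Q(f,g)=\int_\cC D^sf\,D^sg,\qquad Q(f)=Q(f,f).
$$
The form $Q$ is finite on $\cX^s$ and vanishes on constants, and $E(u)=\frac12Q(u)+\int W(u)$. By scaling,
\begin{equation}\label{cutoff}
Q((1-\eta_r)\tau)=Cr^{1-\al},\qquad r\ge1.
\end{equation}
For $f\in W^{2,\infty}$, we have the usual formula
\begin{equation}\label{sing}
D^sf(z)=c_s\,\mathrm{p.v.}\int_{\R^2}\frac{f(z)-f(z+h)}{|h|^{2+s}}\,dh.
\end{equation}

The symbol of $Q$ satisfies
\begin{equation}\label{symb}
|\xi|^\al\le(\xi^2+\zeta^2)^s\le|\xi|^\al+2\zeta^2(1+\xi^2+\zeta^2).
\end{equation}
By the first inequality, $E(u)$ is at least the average of the energies of the slices $u(\cdot,y)$. Hence $E\ge E_*$ on $\tau+H^s(\cC)$, and $E\ge E_o$ on the odd elements of this set. By density, both infima are approached by smooth functions of $x$ that equal $\sgn x$ outside a compact set.

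We also have
\begin{equation}\label{hold}
Q(u)+\|(|u|-1)_+\|_{L^2}^2\le M\quad\Longrightarrow\quad\|u\|_{C^{s-1}}\le C.
\end{equation}
Indeed, the high frequency part of $u$ is bounded in $H^s\subset C^{s-1}$. The low frequency part is bounded in $C^1$, because $u$ is bounded in $L^\infty+L^2$. Since $W(t)\ge(|t|-1)_+^2$ and each element of $\tau+H^s$ has a zero, \eqref{hold} implies $E_*>0$.

\subsection{The kernels of $D^\al$ and of its resolvent}
The next lemma is a version of the kernel estimates of \cite{SK} for two variables. Its proof is in the Appendix.

\begin{lemma}\label{ker}
{\rm(1)} Let $f,g\in\cX^s$ be supported in $\{x\le x_0\}$ and $\{x\ge x_0+1\}$, respectively. Then $Q(f,g)=\iint\cK(z-z')f(z')g(z)$, where, with $\ka>0$ as in \eqref{tail},
$$
\p_x^j\cK(x,y)=\ka\,\p_x^j(x^{-1-\al})+O(x^{-10}),\qquad x\ge1,\quad j=0,1.
$$
{\rm(2)} Let $G$ be the kernel of $(D^\al+2)^{-1}$ on $\R^2$. For $j\le2$, we have $\nabla^jG\in L^1(\R^2)$, and $|\nabla^jG(z)|\le C|z|^{-2-\al}$ when $|z|\ge1$.
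\end{lemma}

\subsection{Interaction across a gap}
We now compute the energy and the force that are transmitted through a wide strip in which a solution is close to $1$. Given $d\ge2$, let $\chi_j(x)=1-a(x/d-j)$, which rises from $0$ to $1$ on $[jd,(j+1)d]$. To a function $u$ we associate
\begin{equation}\label{split}
v=1-u,\qquad v_l=(1-\chi_2)v,\qquad w=\chi_4v.
\end{equation}

\begin{lemma}\label{gap}
There is $\de\in(0,\frac1{10})$, depending only on $\al$, with the following property. Let $u\in\cX^\al$ satisfy $\|u\|_{W^{1,\infty}}+\|D^\al u\|_{W^{1,\infty}}\le M$. Suppose that, for some $\epsilon\in[0,d^{-8}]$,
$$
|1-u|\le\de\quad\text{and}\quad D^\al u+W'(u)+\epsilon u=0\qquad\text{for }d\le x\le8d.
$$
Then
\begin{align}
|\nabla^jv|&\le Cd^{-\al}\qquad\text{for }2d\le x\le7d,\quad j\le3,\label{g1}\\
Q(v-w,w)&=\ka\iint\frac{\bar v_l(x')\bar w(x)}{(x-x')^{1+\al}}\,dx'dx+O(d^{1-2\al}),\label{g2}\\
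Q(v,\p_xw)&=\ka(1+\al)\iint\frac{\bar v_l(x')\bar w(x)}{(x-x')^{2+\al}}\,dx'dx+O(d^{1-2\al}).\label{g3}
\end{align}
\end{lemma}

\begin{proof}
We have $v=G*f$, where $f=(D^\al+2)v$ is bounded in $W^{1,\infty}$. In the strip, $f=3v^2-v^3+\epsilon u$, so that $|f|+|\nabla f|\le7\de(|v|+|\nabla v|)+C\epsilon$ there. Let $A(r)$ be the supremum of $|v|+|\nabla v|$ over $d+r\le x\le8d-r$. Splitting the convolution at distance $r$ gives
$$
A(2r)\le7\de\|G\|_{L^1}A(r)+Cr^{-\al},\qquad1\le r\le d.
$$
Choose $\de$ with $7\de\|G\|_{L^1}\le2^{-\al-1}$. Then $(2r)^\al A(2r)\le\frac12r^\al A(r)+C$, and iteration yields $A(d/2)\le Cd^{-\al}$. One more splitting, applied to $\nabla^jv=\nabla^{j-1}G*\nabla f$ for $j=2,3$, proves \eqref{g1}.

Write $v=v_l+v_m+w$ with $v_m=(\chi_2-\chi_4)v$, and write $w=(\chi_4-\chi_6)v+\chi_6v$. By \eqref{g1}, the $H^3$ norms of $v_m$ and of $(\chi_4-\chi_6)v$ are $O(d^{1/2-\al})$. Also, $\|v_m\|_{L^1}=O(d^{1-\al})$, and the supports of $v_m$ and $\chi_6v$ are at distance at least $d$. With Lemma \ref{ker}(1), this gives
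$$
Q(v_m,\p_x^jw)=O(d^{1-2\al}),\qquad j=0,1.
$$
Since $\al\ge s+1$, we have $D^sw\in H^1$, and so $Q(w,\p_xw)=0$. It remains to evaluate $Q(v_l,\p_x^jw)$ by Lemma \ref{ker}(1), with an integration by parts when $j=1$. The remainder in the kernel contributes $O(d^{-8})$, and $d^{-8}\le d^{1-2\al}$.
\end{proof}

\section{Min-max construction: Proof of Theorem \ref{T1}}\label{var}

For each period $L$, we construct a front whose energy is a min-max value $c(L)$. We then show that $c$ is continuous and non-constant, whereas the energies of odd kinks form a countable set.

\subsection{A problem with absorbing walls}
For $R\ge1$, let
$$
F_R(x,t)=W(t)\mathbf 1_{|t|\ge1}+a(|x|-R)\,W(t)\mathbf 1_{|t|<1}+\frac{t^2}{2R^8}.
$$
For $|x|\le R$, this is $W$ plus a small quadratic term. For $|x|\ge R+1$, it is convex in $t$, so that a transition which moves past $|x|=R$ can dissolve. On the space $X$ of odd functions in $H^s(\cC)$, consider
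$$
J_R(u)=\frac12Q(u)+\int_\cC F_R(x,u).
$$
This functional is even, coercive and $C^1$. It is the sum of a strongly convex functional and of one with compact derivative, so it satisfies the Palais--Smale condition. Define
$$
c_R(L)=\inf\Big\{\max_{[0,1]}J_R\circ\gamma:\ \gamma\in C([0,1],X),\ \gamma(1)=-\gamma(0)\Big\},
\qquad c(L)=\liminf_{R\to\infty}c_R(L).
$$
The class of paths is invariant under odd homeomorphisms. By the deformation lemma for even functionals \cite[Theorem A.4]{Rab}, $c_R(L)$ is a critical value. By parity, critical points in $X$ solve
\begin{equation}\label{EL}
D^\al u+\p_tF_R(x,u)=0
\end{equation}
against all test functions in $H^s(\cC)$.

Let $L\le L'$. Stretching the variable $y$ by the factor $L'/L$ leaves the potential term unchanged and multiplies $Q$ by a number in $[(L/L')^\al,1]$. Therefore
\begin{equation}\label{cont}
c(L')\le c(L)\le(L'/L)^\al c(L').
\end{equation}

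\subsection{Estimates that are uniform in $R$}

\begin{lemma}\label{apr}
Let $u_R\in X$ satisfy $J_R(u_R)\le M$ and $D^\al u_R+\p_tF_R(x,u_R)=g_R$, where $g_R\in L^2$ and $\|g_R\|_{W^{1,\infty}}\le M$. Then $u_R\in H^\al$ and
$$
\|(|u_R|-1)_+\|_{L^2}+\|u_R\|_{W^{3,\infty}}+\|D^\al u_R\|_{W^{1,\infty}}\le C.
$$
If $R\to\infty$, a subsequence converges in $C^2_{loc}$ to an odd function $u\in\pm\tau+H^s$, with $E(u)\le\liminf J_R(u_R)$ along that subsequence.
\end{lemma}

\begin{proof}
Since $F_R\ge(|t|-1)_+^2$, the first bound holds, and \eqref{hold} bounds $u_R$ in $L^\infty$. The equation then gives $u_R\in H^\al$ and
$$
u_R=G*(2u_R-\p_tF_R(x,u_R)+g_R).
$$
By Lemma \ref{ker}(2), $u_R$ is bounded in $W^{2,\infty}$. The expression in parentheses is then bounded in $W^{1,\infty}$, and the remaining bounds follow.

Let $u$ be a $C^2_{loc}$ limit. By \eqref{sing}, $D^su_R\to D^su$ pointwise, so Fatou's lemma gives the energy inequality. As $u$ is Lipschitz and $W(u)\in L^1$, it tends uniformly to $1$ or to $-1$ as $x\to+\infty$. Hence $u\mp\tau\in L^2$, and $D^s(u\mp\tau)\in L^2$ as well.
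\end{proof}

A solution may exceed $1$, as \eqref{tail} shows. The next lemma says that $1-u$ is nevertheless positive on average. It is our substitute for the maximum principle.

\begin{lemma}\label{pos}
Let $u$ be a critical point of $J_R$ with $J_R(u)\le M$, and let $v=1-u$. For every $\omega=\omega(x)\ge0$ in $H^2(\R)\cap L^1(\R)$,
$$
\int_\cC\omega v^2\le2\int_\cC\omega v+C\|\omega'\|_{H^1}.
$$
\end{lemma}

\begin{proof}
Considering $|t|\ge1$ and $|t|<1$ separately, we see that $t\,\p_tF_R\ge t^2-1$. Testing \eqref{EL} with $\omega u$ thus gives
$$
Q(u,\omega u)\le\int\omega(1-u^2)=\int\omega(2v-v^2).
$$
By \eqref{sing},
$$
D^s(\omega u)-\omega D^su=uD^s\omega-c_s\int_{\R^2}\frac{(\omega-\omega(\cdot+h))(u-u(\cdot+h))}{|h|^{2+s}}\,dh.
$$
By Minkowski's inequality and $1<s<2$, the $L^2$ norm of the right side is at most
$$
C\|D^s\omega\|_{L^2}+C\|\omega'\|_{L^2}\int_{\R^2}\frac{\min(|h|,1)}{|h|^{1+s}}\,dh\le C\|\omega'\|_{H^1}.
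$$
Since $\int\omega|D^su|^2\ge0$ and $Q(u)\le2M$, we get $Q(u,\omega u)\ge-C\|\omega'\|_{H^1}$.
\end{proof}

\subsection{Compactness by repulsion}
A structure far from the origin is pushed outward by the center and pulled outward by the wall. It therefore cannot be in equilibrium. We now make this precise.

\begin{proposition}\label{compact}
Let $u_R$ be critical points of $J_R$ with $J_R(u_R)\le M$, along a sequence $R\to\infty$. After passing to a subsequence and changing signs, $u_R$ converges in $C^2_{loc}$ to a smooth odd front $u\in\tau+H^s(\cC)$ of \eqref{frac}, and $J_R(u_R)\to E(u)$.
\end{proposition}

\begin{proof}
Lemma \ref{apr} provides the limit $u\in\tau+H^s$. It satisfies $u=G*(3u-u^3)$, so it is a smooth front. Choose $r_0\ge1$ with $|1-u|\le\de/2$ for $x\ge r_0$. Set
$$
T_R=\min\{x\ge r_0:\ \max_y|1-u_R(x,y)|\ge\de\},\qquad8d=\min(T_R,R).
$$
Here $T_R$ is finite since $u_R\in H^s$, and $d\to\infty$ by the local convergence. For large $R$, Lemma \ref{gap} applies to $u_R$ with $\epsilon=R^{-8}$. We use the notation \eqref{split} for $u_R$.

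{\bf Step 1: the balance of forces.} Test \eqref{EL} with $\p_xw\in H^s$ and integrate by parts. With $F_R$ and its partial derivatives evaluated at $(x,u_R)$, we get
$$
Q(v,\p_xw)=\int\p_tF_R\;\p_x(\chi_4v)=\int\chi_4'\,(v\,\p_tF_R+F_R)+\int\chi_4\,\p_xF_R.
$$
The last integral is non-positive, because $a'\le0$. The one before it is $O(d^{-2\al})$, by \eqref{g1}. Since $\ka>0$, formula \eqref{g3} yields
\begin{equation}\label{force}
\int_{4d}^\infty p\,\chi_4\,\bar v\,dx\le Cd^{1-2\al},\qquad
p(x):=\int_{-\infty}^{3d}\frac{\bar v_l(x')}{(x-x')^{2+\al}}\,dx'.
\end{equation}

{\bf Step 2: there are no distant structures.} For $x\ge4d$ and $j\le2$, we have $|p^{(j)}(x)|\le Cx^{-1-\al-j}$. Since $u_R$ is odd, $v_l\ge1$ for $-8d\le x'\le-d$. The negative part of $v_l$ is at most $(u_R-1)_+$, which is bounded in $L^2$. By the Cauchy--Schwarz inequality, there is $c_0>0$ with
$$
p(x)\ge2c_0\,d\,x^{-2-\al}-Cx^{-3/2-\al}\ge c_0\,d\,x^{-2-\al},\qquad4d\le x\le2d^{3/2},
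$$
for large $d$. Thus the weight $\omega=p\,\chi_4\,\eta_{d^{3/2}}$ is non-negative. It satisfies $\omega\ge C^{-1}d^{-1-\al}$ on $[8d,16d]$, and $\|\omega'\|_{H^1}\le Cd^{-3/2-\al}$. Replacing $p\chi_4$ by $\omega$ changes the left side of \eqref{force} by $O(d^{-3\al/2})$. Lemma \ref{pos} now gives
$$
\int_{8d\le x\le16d}v^2\le Cd^{1+\al}\big(d^{1-2\al}+d^{-3\al/2}+d^{-3/2-\al}\big).
$$
The right side tends to zero, because $\al>2$. By the Lipschitz bound, $v\to0$ uniformly for $8d\le x\le16d$. As $T_R\ge8d$, this forces $T_R>16d$. Hence $8d=R$, and
\begin{equation}\label{near}
|1-u_R|\le\de\qquad\text{for }r_0\le x\le2R.
\end{equation}

{\bf Step 3: convergence of the energy.} Fix $r\ge r_0$ and put $\tilde u_R=\eta_{3R}\tau+\eta_r(u_R-\tau)$ for $R>2r$. This function equals $u_R$ for $|x|\le r_0$, and it also satisfies \eqref{near}. Now $F_R(x,\cdot)$ is convex on $[1-\de,1+\de]$ for every $x$, and on all of $\R$ for $|x|\ge R+1$. So $J_R$ is convex on the segment from $u_R$ to $\tilde u_R$. Its derivative vanishes at $u_R$, whence $J_R(u_R)\le J_R(\tilde u_R)$. By \eqref{cutoff} and the $C^2_{loc}$ convergence,
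$$
J_R(\tilde u_R)\to E(\tau+\eta_r(u-\tau)).
$$
Letting $r\to\infty$, we obtain $\limsup J_R(u_R)\le E(u)$. The reverse inequality is in Lemma \ref{apr}.
\end{proof}

\subsection{The min-max value for long periods}
On a long cylinder, one can cross an energy barrier one short piece at a time. This device goes back to Bangert's work on closed geodesics \cite{Ban}.

\begin{proposition}\label{upper}
The value $c(L)$ is finite for all $L\ge1$, and $\limsup_{L\to\infty}c(L)\le E_\infty$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. Choose smooth functions $\phi,\varphi$ of $x$, equal to $\sgn x$ outside a compact set, such that $\phi$ is odd and $E(\phi)+2E(\varphi)<E_\infty+\varepsilon$. The odd functions
$$
U_\ell(x)=-\phi(x)+\varphi(x-\ell)-\varphi(-x-\ell)
$$
satisfy $E(U_\ell)\to E(\phi)+2E(\varphi)$ as $\ell\to\infty$. Fix $\ell_0$ so that $E(U_\ell)\le E_\infty+\varepsilon$ for $\ell\ge\ell_0$. Note that $U_{\ell_0}-\phi$ has compact support.

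For $t\in[0,1]$, let $\sigma_t(y)$ be the convolution on $\R/L\Z$ of $\mathbf 1_{[0,tL]}$ with a fixed mollifier supported in $[-\frac14,\frac14]$. The path $u_t=\phi+\sigma_t(y)(U_{\ell_0}-\phi)$ joins $\phi$ to $U_{\ell_0}$. Outside a set of $y$ of length at most one, its slices equal $\phi$ or $U_{\ell_0}$. By the second inequality in \eqref{symb},
$$
E(u_t)\le\frac1L\int_0^LE(u_t(\cdot,y))\,dy+\|\p_yu_t\|_{H^1}^2\le E_\infty+\varepsilon+\frac{C_\varepsilon}L,
$$
where $C_\varepsilon$ does not depend on $L$ or $t$.

Continue this path by $U_\ell$, $\ell_0\le\ell\le2R$, and multiply all of it by $\eta_{3R}$. For large $R$, the cutoff acts only where the functions equal $\sgn x$ and where $a(|x|-R)=0$. By \eqref{cutoff}, we have $J_R\le E_\infty+\varepsilon+C_\varepsilon/L+o(1)$ along the resulting path, as $R\to\infty$.

Finally, join $\eta_{3R}U_{2R}$ to $-\eta_{3R}\phi$ by a segment. These two functions agree for $|x|\le R+1$, so $J_R$ is convex on the segment and obeys the same bound. The complete path is admissible, and therefore $c(L)\le E_\infty+\varepsilon+C_\varepsilon/L$.
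\end{proof}

\subsection{A strict lower bound}
We use the repulsion a second time, now at the level of the energy.

\begin{proposition}\label{lower}
For every $L\ge1$, we have $c(L)>E_\infty$.
\end{proposition}

\begin{proof}
Suppose that $c(L)\le E_\infty$.

{\bf Step 1: constrained minimizers.} Fix a smooth odd function $\theta\not\equiv0$, supported in $1\le|x|\le2$, with $\theta\ge0$ for $x>0$. Put $\theta_T=\theta(\cdot/T)$ for $T\ge1$. Every admissible path meets the hyperplane $\{\int\theta_Tu=0\}$. Hence the minimum of $J_R$ on this hyperplane, which is attained, is at most $c_R(L)$.

Let $R\to\infty$ along a sequence with $c_R(L)\to c(L)$. The minimizers solve \eqref{EL} with right side $\la\theta_T$. They are bounded by \eqref{hold}, so testing with $\theta_T$ gives $|\la|\le C$, uniformly in $R$ and $T$. Lemma \ref{apr} provides an odd limit $u_T\in\pm\tau+H^s$ with
$$
E(u_T)\le E_\infty,\qquad\int\theta_Tu_T=0,\qquad D^\al u_T+W'(u_T)=\la_T\theta_T.
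$$
In particular, $u_T\in\cX^\al$. The bounds of Lemma \ref{apr} hold for $u_T$, uniformly in $T$.

{\bf Step 2: locating a gap.} Consider the set of $x>0$ for which $\max_y\operatorname{dist}(u_T(x,y),\{\pm1\})\ge\de$. By the energy and Lipschitz bounds, it is covered by $n$ unit intervals, with $n$ independent of $T$. For large $T$, it therefore misses one of the intervals $[9^{-j}T,8\cdot9^{-j}T]$, $1\le j\le n+1$. Take a sequence $T\to\infty$ along which $j$ is fixed, and put $d=9^{-j}T$. After a change of sign, Lemma \ref{gap} applies to $u_T$ with $\epsilon=0$.

By the same covering and the bound on $\int W(u_T)$, a subsequence of the functions $(x,y)\mapsto u_T(xd,y)$ converges in $L^1_{loc}$ to an odd step function $U(x)$ with values $\pm1$. We have $U=1$ on $(1,8)$. The constraint forces $U=-1$ on some interval in $(9,\infty)$.

{\bf Step 3: cutting at the gap.} Use the notation \eqref{split} for $u_T$. Let $\check w(x,y)=w(-x,y)$ and $u^0=u_T+w-\check w$. Then $u^0$ is an odd element of $\tau+H^s$, so $E(u^0)\ge E_o$. By parity,
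$$
Q(u_T)=Q(u^0)+2Q(w)-4Q(u^0,w)-2Q(\check w,w).
$$
We substitute $1-u^0=v-w+\check w$ in the third term, and we use \eqref{g1} for the potential energy in $4d\le|x|\le5d$. This gives
\begin{equation}\label{decomp}
E(u_T)=E(u^0)+2E(1-w)+2Q(v-w,w)+Q(\check w,w)+O(d^{1-2\al}).
\end{equation}
By \eqref{g2} and dominated convergence,
\begin{equation}\label{rep}
d^{\al-1}Q(v-w,w)\to\ka\int_4^\infty\int_{-\infty}^3\frac{(1-U(x'))(1-U(x))}{(x-x')^{1+\al}}\,dx'dx>0.
\end{equation}
In the same way, Lemma \ref{ker}(1) shows that $d^{\al-1}Q(\check w,w)$ has a non-negative limit.

We claim that $E(1-w)\ge E_*$ for large $T$. If $u_T\to-1$ as $x\to+\infty$, this holds because $w-1\in\tau+H^s$. Suppose then that, along a subsequence, the limit is $+1$ and $E(1-w)<E_*$. Fix $\ell\ge1$. The interval on which $U=-1$ yields a strip of width comparable to $d$, on which $\int(1+u_T)^2\le C$. It contains a substrip of width $5\ell$ on which $2-w=1+u_T$ tends to zero in $L^2$, and hence in $C^2$.

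With a partition of unity, write $2-w=h_1+h_0+h_2$. Here $h_0$ is supported in the substrip, while $h_1$ and $h_2$ are supported to the left and to the right of its middle fifth. Then $h_0\to0$ in $H^2$, and $Q(h_1,h_2)=O(\ell^{1-\al})$ by Lemma \ref{ker}(1). Both $1-h_1$ and $h_2-1$ belong to $\tau+H^s$. So
$$
E(1-w)=E(1-h_1)+E(h_2-1)+O(\ell^{1-\al})+o(1)\ge2E_*-C\ell^{1-\al}-o(1).
$$
Since $E_*>0$, this is impossible for large $\ell$, which proves the claim.

Now \eqref{decomp} and \eqref{rep} give $E(u_T)\ge E_\infty+C^{-1}d^{1-\al}$ for large $T$. This contradicts Step 1.
\end{proof}

\subsection{Completion of the proof}
Let $\mathcal E$ be the set of critical values of $h\mapsto E(\tau+h)$ on the odd subspace of $H^s(\R)$. By a standard argument, $\mathcal E$ is countable. Indeed, the functional is a polynomial, and its Hessian $D^\al+2-3(1-u^2)$ at a critical point $u=\tau+h$ is Fredholm. The Lyapunov--Schmidt procedure reduces it, near that point, to a real analytic function of finitely many variables. By the {\L}ojasiewicz gradient inequality, all sufficiently close critical points have the same energy. As the space is separable, countably many such neighborhoods cover the critical set.

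By \eqref{cont} and Propositions \ref{upper} and \ref{lower}, the function $c$ is continuous on $[1,\infty)$, exceeds $E_\infty$, and tends to $E_\infty$. Put $E_1=c(1)$. Then every $e\in(E_\infty,E_1)$ equals $c(L)$ for some $L$. Apply Proposition \ref{compact} to critical points at the levels $c_R(L)$, along a sequence with $c_R(L)\to e$. We obtain a smooth, odd, $L$-periodic front of energy $e$. If $e\notin\mathcal E$, this front is not planar. \qed

\section{Bifurcation from an unstable kink: Proof of Theorem \ref{T2}}

Let $0\le\be<\sqrt8$. Planar solutions of \eqref{efk} satisfy
\begin{equation}\label{ode}
\psi''''-\be\psi''+W'(\psi)=0.
\end{equation}
This is an analytic Hamiltonian system for $\vec\psi=(\psi,\psi',\psi'',\psi''')$, with Hamiltonian
$$
\cH=\psi'\psi'''-\tfrac12(\psi'')^2-\tfrac\be2(\psi')^2+W(\psi).
$$
The eigenvalues at $\psi=\pm1$ solve $\nu^4-\be\nu^2+2=0$. They are neither real nor imaginary, so both equilibria are saddle-foci. We write $\cL_\psi=\p_x^4-\be\p_x^2+W''(\psi)$ for the linearized operator.

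\begin{proposition}\label{unst}
There is an odd kink $\psi$ such that $\cL_\psi$, restricted to odd functions, is invertible and has a negative eigenvalue.
\end{proposition}

The proof uses the spiraling near a saddle-focus, as in Devaney \cite{Dev}. See \cite{BS,KV} for existence results without transversality, and \cite{San} for the spectra of multi-pulses built on a non-degenerate orbit. We allow the basic kink to be degenerate, and we use only that its tangency is of odd order.

\subsection{The basic kink}

\begin{lemma}\label{odd}
There are $b_0>0$ and an analytic family of solutions $\phi_b$ of \eqref{ode} on $[0,\infty)$, defined for $b$ near $b_0$, with the following properties. They lie in the stable manifold of $1$, they satisfy $\phi_b(0)=0$ and $\phi_b'(0)=b$, and the function $g(b):=\phi_b''(0)$ has a zero of finite odd order $m$ at $b_0$.
\end{lemma}

\begin{proof}
We minimize
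$$
E_+(f)=\int_0^\infty\Big(\frac12(f'')^2+\frac\be2(f')^2+W(f)\Big)dx
$$
over $f\in H^2_{loc}[0,\infty)$ with $f(0)=0$. A bound on $E_+$ controls the $H^2$ norm on every unit interval. So minimizers exist, they form a compact set in $C^1_{loc}$, and each of them tends to $1$ or $-1$. They solve \eqref{ode}, with $f''(0)=0$ and $\cH=0$. They have no positive zero, since otherwise a translate would have less energy. Among the non-negative minimizers, choose $\phi$ with the largest slope $b_0=\phi'(0)$. From $\cH=0$ we get $b_0\phi'''(0)=-\frac14$, so $b_0>0$.

The tangent plane of the stable manifold at $\vec\phi(0)$ consists of the data of the decaying solutions of $\cL_\phi h=0$. Suppose that such an $h$ has $h(0)=h'(0)=0$. Integration by parts shows that the second variation of $E_+$ vanishes at $h$. As this form is non-negative on $\{h(0)=0\}$, the function $h$ minimizes it and satisfies the natural condition $h''(0)=0$. Next, $d\cH(\vec h(0))=0$ gives $b_0h'''(0)=0$. Thus $h=0$.

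It follows that the piece of the stable manifold through $\vec\phi(0)$ is an analytic graph over the first two coordinates. This defines $\phi_b$, with $\phi_{b_0}=\phi$. Integration by parts gives $\frac d{db}E_+(\phi_b)=-g(b)$. The analytic function $E_+(\phi_b)$ has a minimum at $b_0$, and it is not constant, by the maximality of $b_0$. Hence its derivative has a zero of finite odd order.
\end{proof}

\subsection{Kinks with three transitions}
Let $\Pi_\pm$ be small pieces of the surface $\{\psi=0,\ \cH=0\}$ around the points where $\psi'=\pm b_0$ and $\psi''=0$. On both, we use the coordinates $(b,q)=(|\psi'|,\psi'')$. The curve $\{q=g(b)\}$ in $\Pi_+$ lies in the stable manifold of $1$. By reversibility, the same curve in $\Pi_-$ lies in the unstable manifold of $1$. Consider
$$
S_+=\{q=0\}\subset\Pi_+,\qquad S_-=\{q=-g(b)\}\subset\Pi_-.
$$
The points of $S_+$ are data of odd solutions. The points of $S_-$ are the data of the solutions $-\phi_b$, which tend to $-1$. So an orbit from $S_+$ to $S_-$ is, up to sign, an odd kink.

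We use Moser's normal form for an analytic saddle-focus with two degrees of freedom \cite{Mos}; see also \cite{Ler}. It provides real analytic coordinates $(z_1,z_2)\in\mathbb C^2$ near the equilibrium $1$, in which $\cH$ is a real analytic function of $I=z_1z_2$, with non-zero differential at $I=0$, and
$$
z_1'=-\mu(I)z_1,\qquad z_2'=\mu(I)z_2.
$$
Here $\mu$ is real analytic, $\operatorname{Re}\mu(0)>0$ and $\operatorname{Im}\mu(0)\ne0$. On $\{\cH=0\}$, the integral $I$ runs through a regular analytic arc $I(\rho)$, where $\rho$ is real and $I(0)=0$.

Fix a small $r>0$. Within $\{\cH=0\}$, the flow identifies $\Pi_+$ with a piece of $\{|z_1|=r\}$, and $\Pi_-$ with a piece of $\{|z_2|=r\}$. This gives analytic coordinates $(\vartheta_\pm,\rho)$ on $\Pi_\pm$, where $\vartheta_+=\arg z_1$ and $\vartheta_-=\arg z_2$. For small $\rho\ne0$, the passage from $|z_1|=r$ to $|z_2|=r$ preserves $\rho$, and
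$$
\vartheta_++\vartheta_-=\Theta(\rho):=\arg I(\rho)+\frac{\operatorname{Im}\mu(I(\rho))}{\operatorname{Re}\mu(I(\rho))}\,\ln\frac{r^2}{|I(\rho)|}\pmod{2\pi}.
$$

On both sections, $\rho$ vanishes exactly on $\{q=g(b)\}$, so it equals $q-g(b)$ times a non-vanishing analytic function. By Lemma \ref{odd}, its restriction $\rho_\pm(b)$ to $S_\pm$ has a zero of odd order $m$ at $b_0$. In particular, each of $\rho_\pm'$ has a constant sign for $b\ne b_0$ near $b_0$. Moreover, $S_\pm$ is a continuous graph $\vartheta_\pm=f_\pm(\rho)$ over a two-sided neighborhood of $\rho=0$, with $f_\pm'(\rho)=O(|\rho|^{1/m-1})$.

We therefore obtain an orbit from $S_+$ to $S_-$ whenever
\begin{equation}\label{match}
\Lambda(\rho):=\Theta(\rho)-f_+(\rho)-f_-(\rho)\in2\pi\Z.
\end{equation}
As $\rho\to0$, we have $\rho\Lambda'(\rho)\to-\operatorname{Im}\mu(0)/\operatorname{Re}\mu(0)\ne0$. Hence \eqref{match} has arbitrarily small roots of both signs.

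At such a root, let $\vec t_+$ be the tangent vector of the image of $S_+$ in $\Pi_-$, and let $\vec t_-$ be that of $S_-$. Each curve is parametrized by its own variable $b$. In the coordinates $(\vartheta_-,\rho)$, these vectors are $\rho_+'(\Theta'-f_+',1)$ and $\rho_-'(f_-',1)$, so
\begin{equation}\label{det}
\det(\vec t_+,\vec t_-)=\rho_+'\,\rho_-'\,\Lambda'(\rho).
\end{equation}
This is non-zero, and it has opposite signs at small positive and at small negative roots.

\subsection{Proof of Proposition \ref{unst}}
We use a parity argument of Evans function type. Let $V$ be an even potential that tends to $2$ exponentially, and consider the equation $h''''-\be h''+Vh=0$. Let $h_1,h_2$ be its odd solutions with data $(0,1,0,0)$ and $(0,0,0,1)$ at $x=0$. The data at $x$ of the solutions that decay at $+\infty$ form a plane. As $x\to+\infty$, it converges to the stable plane for $V\equiv2$, from which it inherits a fixed orientation. Let $k_1,k_2$ be an oriented basis of these solutions, and put
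$$
\Sigma(V)=\sgn\det(\vec h_1,\vec h_2,\vec k_1,\vec k_2).
$$
The determinant does not depend on $x$. It vanishes exactly when there is a non-zero odd solution in $L^2$.

Take $V=W''(\psi)$, where $\psi$ is the solution given by a small root of \eqref{match}. Say that $\psi$ starts from $S_+$ at $x=0$ and reaches $S_-$ at $x=\ell$, so that $\psi(\ell+\cdot)=-\phi_{\tilde b}$. The functions $k_1=\psi'$ and $k_2=-\p_b\phi_{\tilde b}(\cdot-\ell)$ form a basis of the decaying solutions. By continuity in $\tilde b$, its orientation is the same for all small roots.

We evaluate the determinant at $x=\ell$. There, $\vec k_1$ is the vector field of \eqref{ode} and $\vec k_2=\vec t_-$. The vector $\vec t_+$ differs from $\vec h_1$ by a combination of $\vec h_2$ and $\vec k_1$. The three vectors $\vec t_\pm,\vec k_1$ lie in $\ker d\cH$, while the conserved quantity $d\cH(\vec h_2)$ equals $\psi'(0)>0$. Thus
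$$
\det(\vec h_1,\vec h_2,\vec k_1,\vec k_2)=\frac{\psi'(0)}{|\nabla\cH|^2}\det(\vec t_+,\nabla\cH,\vec k_1,\vec t_-).
$$
The last determinant is a nowhere vanishing area form on $\Pi_-$, applied to $\vec t_+$ and $\vec t_-$. By \eqref{det}, we obtain two odd kinks $\psi_0,\psi_1$ for which $\Sigma$ takes the values $1$ and $-1$. In particular, both operators $\cL_{\psi_j}$ are invertible on odd functions.

Suppose that both are positive on odd functions. Then so is $(1-t)\cL_{\psi_0}+t\cL_{\psi_1}$ for $0\le t\le1$. The oriented plane of decaying solutions depends continuously on $t$, so $\Sigma$ is constant along this segment. This is a contradiction, and one of the two kinks has the required properties. \qed

\subsection{Transverse bifurcation}
Periodic modulations are known to bifurcate from unstable lower-dimensional solutions in other problems; see for instance \cite{Dan}. We use the following case of \cite[Theorem 2.1]{PW}. Consider a continuous family of $C^2$ functionals on a separable Hilbert space, indexed by $k\in[k_-,k_+]$, with a common critical point at $0$. Suppose that the Hessians at $0$ are compact perturbations of positive definite operators, and that at $k_\pm$ they are invertible with different Morse indices. Then there are non-zero critical points $v_j\to0$, with parameters $k_j\in(k_-,k_+)$.

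Let $\psi$ be as in Proposition \ref{unst}. For $k>0$ and odd $v\in H^2(\R\times\R/2\pi\Z)$, consider
$$
\int\Big(\frac12|(\p_x^2+k^2\p_y^2)(\psi+v)|^2+\frac\be2\big(|\psi'+v_x|^2+k^2v_y^2\big)+W(\psi+v)\Big).
$$
Since $W''(\psi)\to2$, the Hessian at $v=0$ is a compact perturbation of a positive definite operator. On the mode $e^{iny}$, it acts as $\cL(nk)$, where
$$
\cL(k)=\cL_\psi+k^2(\be-2\p_x^2)+k^4\qquad\text{on odd functions of }x.
$$
For $k'>k\ge0$, we have $\cL(k')\ge\cL(k)+k'^4-k^4$. So the bottom of the spectrum of $\cL(k)$ increases strictly and continuously, from a negative value to $+\infty$. It vanishes at a unique $k_0>0$, where it is an isolated eigenvalue of finite multiplicity.

Take $k_-<k_0<k_+$ close to $k_0$. The block $n=0$ is invertible and independent of $k$. The blocks with $|n|\ge2$ are positive. The blocks $n=\pm1$ are positive at $k_+$, while at $k_-$ they are invertible and have a negative eigenvalue. Hence the Morse indices differ, and we obtain critical points $v_j$ as above.

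By parity and elliptic regularity, $u_j=\psi(x)+v_j(x,k_jy)$ is a smooth solution of \eqref{efk}. It is bounded and satisfies \eqref{lim}, since $v_j\in H^2$. Finally, $\cL_\psi$ is invertible on odd functions, so $\psi$ is isolated among the odd planar solutions in $\psi+H^2(\R)$. Thus $u_j$ is non-planar for large $j$. \qed

\section{A universal bound: Proof of Theorem \ref{T3}}

We write \eqref{efk} as a second order system and apply the maximum principle to a convex function of the two unknowns, in the spirit of \cite{Wei}. A bounded solution $u$ has bounded derivatives of all orders, by interior elliptic estimates \cite[Section 3]{BH}. Choose $\la\in(0,1)$ with $\la+\la^{-1}=\be$, and set
$$
v=-\Delta u,\qquad P=\frac12(v+\la u)^2+\frac14u^4.
$$
The equation gives $\Delta(v+\la u)=\la^{-1}v+u^3-u$. Dropping the non-negative gradient terms, we get
\begin{equation}\label{P}
\Delta P\ge(v+\la u)(\la^{-1}v+u^3-u)-u^3v=\la^{-1}v^2+\la u^2(u^2-1).
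\end{equation}

Translate $u$ along a maximizing sequence for $P$ and pass to a limit. This produces a solution whose function $P$ attains the original supremum, at a maximum point. At that point, \eqref{P} gives $v^2\le\la^2u^2(1-u^2)$, so that $|u|\le1$ and $|v|\le\frac12$. Hence
$$
\sup P\le\frac12\Big(\frac32\Big)^2+\frac14=\frac{11}8.
$$
It follows that $\|u\|_{L^\infty}^4\le\frac{11}2<25$, and Theorem \ref{BH} gives both assertions. \qed

\section{Conclusions and Outlook}

In both models, Gibbons' conjecture breaks down at the parameter value where the tails of the kink begin to cross the equilibria. For $2<\al<4$, the overshoot in \eqref{tail} acts as a long-range repulsion. It gave us both the compactness and the strict energy inequality behind an uncountable family of non-planar fronts. For the fourth order equation, the oscillating tails lead to non-planar fronts for all $0\le\be<\sqrt8$, while for $\be\ge\sqrt8$ every front is planar.

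Several questions remain. We have not treated $\al>4$. For $4<\al<6$, the constant $\ka$ is negative, so the argument of Section \ref{var} does not apply. For $\be<\sqrt8$, we do not know whether all bounded solutions of \eqref{efk} satisfy $|u|\le\sqrt2$, which is the other part of \cite[Open question 3.9]{BH}. It would also be of interest to decide whether a non-planar front can have a single graph as its zero set.

\appendix
\section{Kernel estimates: Proof of Lemma \ref{ker}}

(1) Away from the origin, the kernel of $D^\al$ on $\R^2$ is a multiple $K$ of $|z|^{-2-\al}$. With our normalization of the measure, the kernel on $\cC$ is $\cK(x,y)=L\sum_{n\in\Z}K(x,y+nL)$. Its average in $y$ is $\int_\R K(x,y)\,dy$. This is the kernel of $D^\al$ on the line, namely $\ka|x|^{-1-\al}$.

Termwise differentiation gives $\p_x^j\p_y^k\cK=O(x^{-1-\al-j-k})$ for $x\ge1$. A periodic function of mean zero is bounded by a constant times the supremum of any of its derivatives. Taking $k=7$, we obtain the stated expansion.

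The formula for $Q(f,g)$ holds for compactly supported $f,g$, by mollification. In general, we apply it to $\eta_rf$ and $\eta_rg$ and let $r\to\infty$. The left side converges by \eqref{cutoff}. The right side converges by dominated convergence, since $f,g$ are bounded and $\al>1$.

(2) Subtract from $(2+|\xi|^\al)^{-1}$ a smooth compactly supported function that equals $\frac12$ near the origin. Its kernel is a Schwartz function. Split the remainder into smooth dyadic pieces supported in $|\xi|\sim2^k$, $k\in\Z$. After rescaling to unit frequency, the $k$-th piece is $O(2^{-\al|k|})$, together with each of its derivatives. So its kernel $G_k$ satisfies
$$
|\nabla^jG_k(z)|\le C\,2^{-\al|k|+(2+j)k}(1+2^k|z|)^{-10},\qquad j\le2.
$$
Since $j<\al$, the $L^1$ norms are summable in $k$. For $|z|\ge1$, the sum of the right sides is $O(|z|^{-2-\al-j})$. \qed

\end{document}
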